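\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\Z{\mathbb Z}
\def\T{\mathsf T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Ima}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Acyclic complexes with non-acyclic duals]{Acyclic complexes with non-acyclic duals over one-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Yoshino's paper on unbounded complexes asserts that, over a generically Gorenstein ring, a complex of finitely generated projective modules is acyclic exactly when its dual is. The assertion is false, as Kimura, Lyle, Otake and Takahashi first showed, so no proof of it can be given. We give instead a short, self-contained disproof. Over any field we construct a one-dimensional domain, affine or complete local, and a $4\times4$ matrix $D$ over it with $\Ker D=\Ima D$ but $\Ker D^\T\neq\Ima D^\T$. These rings are excellent, a case that had been left open. We also prove a weak form of the assertion that remains true.
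\end{abstract}
\maketitle

\noindent{\bf Contents}
\begin{enumerate}
\item[1] Introduction
\item[2] Preliminary remarks on dual complexes
\item[3] Cubic extensions attached to a module of length four
\item[4] The main theorem and its proof
\item[5] Dual complexes with bounded cohomology
\item[6] Applications
\end{enumerate}

\section{Introduction}

This paper concerns unbounded complexes $X$ of finitely generated projective modules over a commutative Noetherian ring $R$, and their duals $X^*=\Hom_R(X,R)$. Yoshino \cite[Theorem 1.1]{Y} asserts the following.
\begin{itemize}
\item[(Y)] {\it If $R$ is generically Gorenstein, then $H(X)=0$ if and only if $H(X^*)=0$.}
\end{itemize}
Here $R$ is {\bf generically Gorenstein} if $R_\p$ is Gorenstein for each associated prime $\p$ of $R$. Every domain has this property.

We cannot give a simpler proof of (Y), because {\it (Y) is false}. Our aim is to settle it in the negative by an argument that can be checked by hand.

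\begin{theorem}[See Theorem \ref{main}]\label{A}
Let $k$ be any field. There are a one-dimensional Noetherian domain $R$ and a $4\times4$ matrix $D$ over $R$ such that
$$
X=[\ \cdots\longrightarrow R^4\overset{D}\longrightarrow R^4\overset{D}\longrightarrow R^4\longrightarrow\cdots\ ]
$$
is an acyclic complex, while $H^i(X^*)\neq0$ for all $i\in\Z$. One can take $R$ to be either a finitely generated $k$-algebra or a complete local $k$-algebra.
\end{theorem}

The first counterexamples to (Y) are due to Kimura, Lyle, Otake and Takahashi \cite[Corollary 1.5]{KLOT}. They start from the Artinian ring of Jorgensen and \c{S}ega \cite{JS2}, over a field that is not algebraic over a finite field. They prove that the property in question is unchanged by power series extension and by completion, and then descend to a local domain with prescribed completion (compare Heitmann \cite{H2}). Their rings can even be taken factorial, which ours are not. Lyle \cite[Remark 2.5]{L} records as open whether (Y) fails for some excellent ring. Theorem \ref{A} answers this question. Its proof is explicit, works over every field, and uses none of the results just mentioned.

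The idea is as follows. A matrix factorization gives a domain $S$ and a matrix $D$ such that both $D$ and its transpose $D^\T$ are exact over $S$. We arrange that the entries of $D$ are independent enough to act as we please on an $S$-module $V$ of length four. We choose the action so that $D$ is exact on $V$ and $D^\T$ is not. Finally we take for $R$ a subring of a cubic extension of $S$ whose quotient module is $V$ (Proposition \ref{cubic}). Then $R$ inherits the asymmetry of $V$.

Several ingredients come from earlier work. Lemma \ref{mf} is Eisenbud's \cite{E}, and the block form of $D$ is Kn\"orrer's \cite{K}. The module $V$ is modelled on the one with which Jorgensen and \c{S}ega separate the vanishing of Tor from that of Ext over an Artinian ring \cite[main theorem, part (2)]{JS1}; they credit the method to Heitmann \cite{H1}. A periodic acyclic complex with non-acyclic dual over an Artinian ring is due to Hughes, Jorgensen and \c{S}ega \cite[2.4]{HJS}; see also \cite[Theorem 4.3]{L}. Building a module into a ring by idealization is a familiar device, used with a module like $V$ in \cite[\S6]{As}. Our cubic extension replaces the idealization by a domain, as the quadratic extensions of \cite{BDS} do for ideals. What we add is a combination of these ideas that stays among finitely generated or complete domains.

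\medskip
The following elementary part of (Y) survives. We claim no novelty for it.

\begin{proposition}[See Proposition \ref{true}]
Let $R$ be generically Gorenstein. If one of $X$ and $X^*$ is acyclic, then the cohomology of the other is torsion and is supported in the non-Gorenstein locus of $R$. Hence {\rm(Y)} holds if $R$ is Gorenstein, or if $H(X)$ and $H(X^*)$ are torsion-free.
\end{proposition}

The last section treats the consequences drawn from (Y) in \cite{Y}. The following two corollaries show that both of its criteria for total reflexivity fail over excellent domains. The second needs a non-periodic example, which is constructed in \S5 and is not used for Theorem \ref{A}.

\begin{corollary}[See Corollary \ref{cor1}]
Over the ring $R$ of Theorem \ref{A} there is an infinite syzygy $M$ with $\Ext^i_R(M,R)\neq0$ for all $i>0$.
\end{corollary}

\begin{corollary}[See Corollary \ref{cor2}]
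Suppose that $k^\times$ has an element of infinite order. Then there are a one-dimensional domain $R$, finitely generated or complete local over $k$, and a finitely generated $R$-module $L$ such that $\Ext^i_R(L,R)=0$ for all $i>0$ and $L$ is not torsion-free.
\end{corollary}

\section{Preliminary remarks on dual complexes}

All rings are commutative and Noetherian, $k$ is a field, and complexes are indexed cohomologically. Matrices act on column vectors. If $X$ consists of finitely generated free modules with chosen bases, then the differentials of $X^*$ are the transposes of those of $X$, up to signs that do not affect cohomology. For such a complex over $S$ and an $S$-algebra $R$, we therefore have
\begin{equation}\label{base}
\Hom_R(X\otimes_SR,R)\cong X^*\otimes_SR .
\end{equation}

\begin{proposition}\label{true}
Let $X$ be an acyclic complex of finitely generated projective $R$-modules. Then $H(X^*)_\p=0$ whenever $R_\p$ is Gorenstein. If $R$ is generically Gorenstein, then $H(X^*)$ is a torsion module. The same holds with $X$ and $X^*$ interchanged.
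\end{proposition}

\begin{proof}
For the first claim we localize, and so assume that $R$ is a Gorenstein local ring. The part of $X$ in degrees $\leq m$ resolves $C^m=\Cok(X^{m-1}\to X^m)$. Hence $H^{j-m}(X^*)\cong\Ext^j_R(C^m,R)$ for $j>0$, and this vanishes for $j>\dim R$. Since $m$ is arbitrary, $H(X^*)=0$.

If $R$ is generically Gorenstein, it follows that the annihilator of the finitely generated module $H^i(X^*)$ lies in no associated prime of $R$. It thus contains a non-zero divisor. The last claim follows from $X^{**}\cong X$.
\end{proof}

\begin{lemma}\label{mf}
Let $w$ be a non-zero divisor of a ring $A$, and let $D$ be an $n\times n$ matrix over $A$ with $D^2=wI$. Then over $A/wA$ we have $\Ker D=\Ima D$ and $\Ker D^\T=\Ima D^\T$.
\end{lemma}

\begin{proof}
Clearly $D^2=0$ over $A/wA$. Since $D^2=wI$, the map $D$ is injective on $A^n$. So if $Du=wv=D(Dv)$ in $A^n$, then $u=Dv$. The same argument applies to $D^\T$.
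\end{proof}

\section{Cubic extensions attached to a module of length four}

In this section $S$ is a $k$-algebra with an ideal $\n$ such that $S=k\oplus\n$.

\begin{definition}\label{V}
Let $\lambda:\n\to M_2(k)$ be a $k$-linear map vanishing on $\n^2$. We write $V_\lambda$ for the space $k^2\oplus k^2$ with the $S$-module structure
$$
(c+x)\cdot(v,v')=(cv,\ cv'+\lambda(x)v)\qquad(c\in k,\ x\in\n).
$$
For a matrix $\Phi$ with entries in $\n$, we write $\lambda(\Phi)$ for the block matrix over $k$ obtained by applying $\lambda$ to each entry.
\end{definition}

Note that $\n^2V_\lambda=0$. Note also that $\lambda(\Phi^\T)$ arises from $\lambda(\Phi)$ by moving the blocks {\it without transposing them}, so the two matrices may have different ranks.

A matrix $\Phi$ as above acts on a direct sum of copies of $V_\lambda$ by $(v,v')\mapsto(0,\lambda(\Phi)v)$. So if $X$ is a complex of finitely generated free $S$-modules whose differentials $d^i$ have entries in $\n$, then as $k$-vector spaces
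\begin{equation}\label{HV}
H^i(X\otimes_SV_\lambda)\cong\Ker\lambda(d^i)\oplus\Cok\lambda(d^{i-1}).
\end{equation}

\begin{proposition}\label{cubic}
Assume that $S$ is a domain and that some $g\in S$ is not a cube in the fraction field of $S$. Assume also that the images of the matrices $\lambda(x)$, $x\in\n$, span $k^2$. Then there is a domain $R\supseteq S$, finite as an $S$-module, such that
$$
H^{i+1}(X\otimes_SR)\cong H^i(X\otimes_SV_\lambda)\qquad(i\in\Z)
$$
for every acyclic complex $X$ of free $S$-modules.
\end{proposition}

\begin{proof}
The polynomial $z^3-g$ is irreducible over the fraction field of $S$, so
$$
T=S[z]/(z^3-g)=S\oplus Sz\oplus Sz^2
$$
is a domain. Let $e_1,e_2$ be the standard basis of $k^2$. Define an $S$-linear map $\pi:T\to V_\lambda$ by
$$
\pi(1)=0,\qquad\pi(z)=(e_1,0),\qquad\pi(z^2)=(e_2,0).
$$
It is surjective by the assumption on $\lambda$. Put $R=\Ker\pi$.

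Since $\n^2V_\lambda=0$, we have $S+\n^2T\subseteq R$. Looking at the first component of $\pi$, we get $R\subseteq S+\n T$. Thus $R=S+N$, where $N=R\cap\n T$ is an $S$-submodule, and $N\cdot N\subseteq\n^2T\subseteq R$. Therefore $R$ is a subring of $T$. In particular it is a domain, finite over $S$.

Now tensor $X$ with the exact sequence $0\to R\to T\to V_\lambda\to0$. As $T\cong S^3$, the complex $X\otimes_ST$ is acyclic, and the connecting maps are the required isomorphisms.
\end{proof}

Being finite over $S$, the domain $R$ has the same dimension as $S$. If $S$ is finitely generated over $k$, or is complete local, then so is $R$.

\section{The main theorem and its proof}

\begin{theorem}\label{main}
Let $k$ be any field. There are a one-dimensional domain $R$, which may be chosen finitely generated over $k$ or complete local, and a $4\times4$ matrix $D$ over $R$ such that $D^2=0$,
$$
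\Ker D=\Ima D\qquad\text{and}\qquad\dim_k\,(\Ker D^\T/\Ima D^\T)=12 .
$$
In particular, {\rm(Y)} is false.
\end{theorem}

\begin{proof}
Let $\Lambda$ be $k[t]$ or $k[[t]]$, according to the kind of ring desired. Put $Q=k+t^8\Lambda$. This is the one-dimensional domain $k[t^8,\dots,t^{15}]$ or $k[[t^8,\dots,t^{15}]]$, and it has the same fraction field $K$ as $\Lambda$.

\medskip\noindent
(1st step): {\it A domain $S$ over which $D$ and $D^\T$ are both exact.}

Consider the following matrices over $Q$:
$$
P=(p_{ij})=\begin{pmatrix}t^8&t^{10}\\ t^{11}&t^9\end{pmatrix},\qquad
P'=(p'_{ij})=\begin{pmatrix}t^{13}&-t^{14}\\ -t^{15}&t^{12}\end{pmatrix}.
$$
They satisfy $PP'=P'P=fI$ with $f=t^{21}-t^{25}$. Hence over the polynomial ring $Q[y]$ the matrix
$$
D=\begin{pmatrix}yI&P\\ P'&-yI\end{pmatrix}
$$
satisfies $D^2=(y^2+f)I$. Put $S=Q[y]/(y^2+f)=Q\oplus Qy$, and let $X$ be the complex with $S^4$ in every degree and $D$ as every differential. By Lemma \ref{mf}, both $X$ and $X^*$ are acyclic.

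The element $-f$ has odd order in $t$, so it is not a square in $K$. Thus $S$ is a domain whose fraction field is quadratic over $K$. Likewise $t^8$ is not a cube in $K$, so it is not a cube in this quadratic extension.

\medskip\noindent
(2nd step): {\it A module on which $D$ is exact and $D^\T$ is not.}

Put $\n=t^8\Lambda\oplus Qy$. Since $y^2=-f\in t^{16}\Lambda$, we have $\n^2\subseteq t^{16}\Lambda\oplus t^8\Lambda y$. The eight entries of $P$ and $P'$ are $t^8,\dots,t^{15}$ up to sign. Together with $y$ they are therefore linearly independent modulo $\n^2$. So there is a map $\lambda$ as in Definition \ref{V} with
$$
\lambda(y)=0,\qquad\lambda(p_{ij})=\lambda(p'_{ij})=E_{ji},
$$
where the $E_{ji}$ are the matrix units of $M_2(k)$. Then $\lambda(P)=\lambda(P')=U$ and $\lambda(P^\T)=\lambda(P'^{\,\T})=W$, where
$$
U=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&1\end{pmatrix},\qquad
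W=\begin{pmatrix}1&0&0&1\\0&0&0&0\\0&0&0&0\\1&0&0&1\end{pmatrix}.
$$
Hence the $8\times8$ matrix $\lambda(D)=\left(\begin{smallmatrix}0&U\\U&0\end{smallmatrix}\right)$ is invertible, whereas $\lambda(D^\T)=\left(\begin{smallmatrix}0&W\\W&0\end{smallmatrix}\right)$ has rank $2$. By (\ref{HV}), the complex $X\otimes_SV_\lambda$ is acyclic, and $H^i(X^*\otimes_SV_\lambda)$ has dimension $6+6$ for every $i$.

\medskip\noindent
(3rd step): {\it The ring $R$.}

Let $R$ be the domain given by Proposition \ref{cubic} for this $\lambda$ and $g=t^8$. We apply the proposition to the two acyclic complexes $X$ and $X^*$. It shows that $X\otimes_SR$ is acyclic and that $\dim_kH^i(X^*\otimes_SR)=12$ for every $i$. By (\ref{base}), this is the assertion of the theorem.
\end{proof}

\begin{remark}
Neither the dimension of $R$ nor the size of $D$ can be lowered. In dimension zero a generically Gorenstein ring is Gorenstein, so Proposition \ref{true} applies. Over a domain, a square matrix with $\Ker D=\Ima D$ has size twice its rank. If the size is $2$, then $D$ has trace zero, so $D^\T=-JDJ^{-1}$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $D^\T$ is exact too. On the other hand, adjoining variables to $R$ gives counterexamples in every positive dimension.
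\end{remark}

\section{Dual complexes with bounded cohomology}

We now apply Proposition \ref{cubic} to a complex that is not periodic. It is first constructed modulo a non-zero divisor, and then lifted by a standard device based on the operator $\theta$ of Eisenbud \cite{E}.

\begin{lemma}\label{lift}
Let $h$ be a non-zero divisor of a ring $S$, and let $X$ be a complex of finitely generated free modules over $B=S/hS$. There is a complex $\widetilde X$ of finitely generated free $S$-modules with the following properties.
\begin{enumerate}
\item $H(\widetilde X)\cong H(X)$.
\item For each $B$-module $V$ there is an exact sequence of complexes
$$
0\longrightarrow(X\otimes_BV)[1]\longrightarrow\widetilde X\otimes_SV\longrightarrow X\otimes_BV\longrightarrow0 .
$$
\item Up to a shift, $(1)$ and $(2)$ also hold for $\Hom_S(\widetilde X,S)$ and $\Hom_B(X,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
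Lift the differentials of $X$ to maps $d^i:F^i\to F^{i+1}$ of free $S$-modules, and write $d^{i+1}d^i=h\theta^i$. Since $h$ is a non-zero divisor, $\theta^{i+1}d^i=d^{i+2}\theta^i$. It follows that
$$
\widetilde X^i=F^i\oplus F^{i+1},\qquad
\partial^i=\begin{pmatrix}d^i&h\\-\theta^i&-d^{i+1}\end{pmatrix}
$$
defines a complex.

(1) The map $(u,v)\mapsto u\bmod h$ is a surjective chain map $\widetilde X\to X$. Its kernel is acyclic: if $(hu,v)$ is a cocycle of degree $i$, then $v=-d^iu$, and so $(hu,v)=\partial^{i-1}(0,u)$.

(2) Since $hV=0$, the second summands form a subcomplex $(X\otimes_BV)[1]$ of $\widetilde X\otimes_SV$, and the quotient is $X\otimes_BV$.

(3) Transposing $\partial^i$ and interchanging the two summands gives
$$
\begin{pmatrix}-(d^{i+1})^\T&h\\-(\theta^i)^\T&(d^i)^\T\end{pmatrix}.
$$
This is the same construction applied to the maps $-(d^i)^\T$.
\end{proof}

For the rest of this section, $\alpha\in k^\times$ has infinite order, and $S$ is the domain $k[t^8,t^{17},t^{21},t^{23},t^{26}]$ or its completion at the origin. We put
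$$
x_1=t^{26},\quad x_2=t^{17},\quad x_3=t^{21},\quad x_4=t^{23},\qquad
\n=(t^8,x_1,\dots,x_4),\quad B=S/t^8S .
$$
The matrices in the next lemma are a variant of those of Gasharov and Peeva \cite{GP} and of \cite{JS1}.

\begin{lemma}\label{GP}
\begin{enumerate}
\item The ring $B$ has the $k$-basis $1$, $x_1$, $x_2$, $x_3$, $x_4$, $x_1x_2$, $x_2x_3$, $x_3x_4$. All other monomials in the $x_j$ vanish in $B$.
\item For $i\in\Z$ put $\varepsilon=(-1)^i$ and
$$
D_i=\begin{pmatrix}x_2+\varepsilon x_3&\alpha^ix_4\\ \varepsilon x_1&x_2+\varepsilon\alpha x_3\end{pmatrix}.
$$
Then $X=[\ \cdots\to B^2\xrightarrow{D_{i+1}}B^2\xrightarrow{D_i}B^2\to\cdots\ ]$ is a complex, and both $X$ and $X^*=\Hom_B(X,B)$ are acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The listed monomials have exponents $0,17,26,43,44,21,38,23$, which are congruent to $0,1,\dots,7$ modulo $8$ in this order. The other quadratic monomials have exponents $34,40,42,46,47,49,52$, and those of higher degree have exponents at least $51$. Each of these exceeds the listed exponent in its residue class. So the listed exponents are the least elements of the semigroup in their classes, and the claim follows.

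(2) By (1), the diagonal entries of $D_iD_{i+1}$ vanish, and the other two entries are $\varepsilon(\alpha^{i+1}-\alpha^{i+1})x_3x_4$ and $(\varepsilon-\varepsilon)x_1x_2$. Hence $X$ is a complex.

Let $\Phi$ be $D_i$ or $D_i^\T$, and write $\Phi=\sum_jx_jA_j$ with $A_j\in M_2(k)$. Then $A_2=I$, and $A_3$ is invertible. For $v\in k^2$ we have
$$
\Phi(x_1v)=x_1x_2\,v,\qquad\Phi(x_4v)=x_3x_4\,A_3v,\qquad\Phi(x_3v)=x_2x_3\,v+x_3x_4\,A_4v .
$$
So $\Ima\Phi$ contains the six-dimensional space $\n^2B^2$. The two columns of $\Phi$ are independent modulo this space, because $A_2=I$. Thus every differential of $X$ and of $X^*$ has rank at least $8$ over $k$. Since $\dim_kB^2=16$, both complexes are acyclic.
\end{proof}

\begin{theorem}\label{second}
Suppose that $k^\times$ has an element of infinite order. There are a one-dimensional domain $R$, which may be chosen finitely generated over $k$ or complete local, and an acyclic complex $Y$ of finitely generated free $R$-modules such that
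$$
0<\sum_{i\in\Z}\dim_kH^i(Y^*)<\infty .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{GP}(1), the $x_j$ are linearly independent modulo $\n^2+t^8S$. Put $\kappa=(\alpha^2-1)^{-1}$. Define $\lambda$ to be zero on $\n^2+t^8S$, with $\lambda(x_2)=I$ and
$$
\lambda(x_1)=\begin{pmatrix}0&0\\ \kappa&\kappa\end{pmatrix},\qquad
\lambda(x_3)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\lambda(x_4)=\begin{pmatrix}0&0\\1&-\alpha\end{pmatrix}.
$$
Then $V=V_\lambda$ is a $B$-module. Both $\lambda(D_i)$ and $\lambda(D_i^\T)$ have the form
$$
\begin{pmatrix}1&\varepsilon&0&0\\0&1&a&b\\0&0&1&\varepsilon\alpha\\c&d&0&1\end{pmatrix},
\qquad\text{with determinant}\quad1-(b-\varepsilon\alpha a)(d-\varepsilon c).
$$
For $\lambda(D_i)$ we have $(a,b)=(\alpha^i,-\alpha^{i+1})$ and $c=d=\varepsilon\kappa$. For $\lambda(D_i^\T)$ these two pairs are interchanged. Hence
\begin{align*}
\det\lambda(D_i)&=1+\varepsilon\kappa\alpha^{i+1}(1+\varepsilon)(1-\varepsilon)=1,\\
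\det\lambda(D_i^\T)&=1+\kappa\alpha^i(1-\varepsilon\alpha)(1+\varepsilon\alpha)=1-\alpha^i .
\end{align*}
Let $X$ be the complex of Lemma \ref{GP}. By (\ref{HV}), applied over $B$, the complex $X\otimes_BV$ is acyclic, while $X^*\otimes_BV$ has non-zero cohomology in exactly two degrees.

Take $\widetilde X$ as in Lemma \ref{lift}, with $h=t^8$. That lemma shows that $\widetilde X$, $\widetilde X^*$ and $\widetilde X\otimes_SV$ are acyclic, and that $H(\widetilde X^*\otimes_SV)$ has finite total dimension. This last cohomology is not zero. Otherwise the long exact sequence would give $H^i(X^*\otimes_BV)\cong H^{i+2}(X^*\otimes_BV)$ for all $i$, which is impossible.

Let $R$ be given by Proposition \ref{cubic} with $g=t^8$. By that proposition and (\ref{base}), the complex $Y=\widetilde X\otimes_SR$ has the required properties.
\end{proof}

\section{Applications}

A finitely generated module is an {\bf infinite syzygy} if it has a right resolution by finitely generated projective modules. It is {\bf totally reflexive} if it is reflexive and both it and its dual have vanishing $\Ext^{>0}_R(-,R)$.

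\begin{corollary}\label{cor1}
Let $R$ and $D$ be as in Theorem \ref{main}, and let $X$ be the periodic complex defined by $D$.
\begin{enumerate}
\item The module $M=\Cok D$ is an infinite syzygy, and $\Ext_R^i(M,R)\neq0$ for all $i>0$.
\item The dual of the quasi-isomorphism $0\to X$ is not a quasi-isomorphism, and $X^*\not\cong\RHom_R(X,R)$ in the derived category.
\item Over $R[u]$ there is an acyclic complex of finitely generated free modules whose dual has cohomology modules of Krull dimension one.
\end{enumerate}
\end{corollary}

\begin{proof}
The two halves of $X$ give a left and a right resolution of $M\cong\Ima D$. Hence $\Ext^i_R(M,R)\cong\Ker D^\T/\Ima D^\T$ for $i>0$, which proves (1). Part (2) holds because $X$ is zero in the derived category and $X^*$ is not. For (3), take $X\otimes_RR[u]$.
\end{proof}

\begin{corollary}\label{cor2}
Over the ring $R$ of Theorem \ref{second} there is a finitely generated module $L$ with non-zero torsion such that $\Ext^i_R(L,R)=0$ for all $i>0$. In particular, $L$ is not a syzygy, is not totally reflexive, and is not isomorphic to $\RHom_R(\RHom_R(L,R),R)$.
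\end{corollary}

\begin{proof}
Put $Z=Y^*$, let $n$ be the least integer with $H^n(Z)\neq0$, and set $L=\Cok(Z^{n-1}\to Z^n)$. The part of $Z$ in degrees $\leq n$ is a free resolution of $L$. Since $Z^*\cong Y$ is acyclic, $\Ext^i_R(L,R)=0$ for $i>0$. Moreover $L$ contains $H^n(Z)$, which is torsion by Proposition \ref{true}. For the last assertion, note that $H^0$ of the derived double dual is $L^{**}$, which is torsion-free.
\end{proof}

Thus Corollaries 1.2, 1.3, 1.4, 1.6 and 1.7 of \cite{Y} all fail for domains finitely generated over a field. Its Corollary 1.5, on the Tachikawa conjecture, is unaffected, since it was proved independently by Avramov, Buchweitz and \c{S}ega \cite{ABS}.

\begin{remark}
We indicate where the argument of \cite{Y} breaks down, using its notation. Lemma 11.1 there claims that $\Omega^rZ$ is *torsion-free for all $r$ whenever $Z^*$ is acyclic. For $r=2$ this would make $H((\Omega^2Z)^*)$ torsion-free.

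Let $Z$ be the dual of the periodic complex of Theorem \ref{main}. The first two approximations give a graded projective presentation $F_1\to F_0\to H(Z)\to0$. We have $H(Z^*)=0$ and $H(Z)^*=0$, so dualizing the two triangles yields
$$
H((\Omega^2Z)^*)\cong\Cok(F_0^*\to F_1^*).
$$
This module contains each $\Ext^1_R(H^i(Z),R)$. These are non-zero torsion modules, because $H^i(Z)\neq0$ has finite length and $R$ is a one-dimensional domain. So the lemma is false for $r=2$.

One step in its proof is not justified. The equality $e\,\widetilde a=pr^G_{n-1}$ is obtained only up to homotopy. It is then combined with the termwise surjectivity of $\widetilde{G'}\to\widetilde{F'}$ to conclude that $e$ vanishes on $\widetilde{F'}$. However, a termwise surjection need not be an epimorphism in the homotopy category. We do not claim that this is the only gap.
\end{remark}

\end{document}
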